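\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Linearization by ergodic averaging]{Linearization of Gevrey vector fields by ergodic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that an $s$-Gevrey flow on the $d$-torus which is close to linear and has an $s$-Brjuno rotation vector is $s$-Gevrey conjugate to a translation flow. The argument is the same for every $s\geq1$, the real-analytic case included. It consists of averaging the vector field along the linear flow, over a time that doubles at each step. The arithmetical condition is used once, to bound the rate of convergence of ergodic averages of Lipschitz functions.
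\end{abstract}

\maketitle

\section{Introduction}

For a quasiperiodic motion to survive perturbation its frequency must stay away from resonances, and the less regular the perturbation, the further away it must stay. Vector fields on the torus $\Tt^d$, $d\geq2$, near a constant $\omega$ are the basic model of this balance. In the real-analytic class their linearization goes back to Arnold~\cite{Arnold} for diophantine $\omega$ and to R\"ussmann (see~\cite{Ru01}) under the Brjuno condition. For $d=2$ that condition is optimal by the work of Yoccoz~\cite{Yoccoz}.

This note deals with $s$-Gevrey vector fields, $s\geq1$, whose derivatives of order $m$ are bounded by $C^{m+1}m!^s$ for some constant $C$. The value $s=1$ gives the real-analytic ones. A vector $\omega\in\Rr^d$ is called \emph{$s$-Brjuno} when
\begin{equation}\label{eq:brjuno}
\sum_{j\geq0}2^{-j/s}\max_{k\in\Zz^d,\ 0<|k|\leq2^j}\log\frac1{|k\cdot\omega|}<\infty .
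\end{equation}
Our aim is a simple proof of the following theorem of Lopes Dias and Gaiv\~ao~\cite{LDG}.

\begin{theorem}\label{thm:intro}
Let $s\geq1$ and let $\omega$ be $s$-Brjuno. Every $s$-Gevrey vector field on $\Tt^d$ that has rotation vector $\omega$ and is sufficiently $s$-Gevrey-close to a constant generates a flow conjugate to $x\mapsto x+t\omega$ by an $s$-Gevrey diffeomorphism.
\end{theorem}

It is enough that a single orbit has rotation vector $\omega$. The quantitative statement is Theorem~\ref{thm:main}.

The method is as follows. Given a vector field $\omega+f$ with $f$ of size $T^{-2}$, an explicit change of coordinates replaces $f$, up to a small error, by its average over time $T$ along the linear flow. If $\theta(T)$ is the rate at which such averages converge for Lipschitz functions, the new perturbation is of order $\theta(T)+1/T$ times the size of $Df$. A derivative costs a factor $\delta^{-s}$ when the Gevrey width is reduced by $\delta$. So a loss of width of order $(\theta(T)+1/T)^{1/s}$ divides the perturbation by four, and we can start again with $2T$. Condition~\eqref{eq:brjuno} makes these losses summable.

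The proof in~\cite{LDG} is by renormalization and rests on a multidimensional continued fraction expansion of $\omega$; see~\cite{CLGMM} for a recent quantitative development in the analytic case. Independently, Bounemoura and F\'ejoz~\cite{BFe} obtained the theorem, in a form with a modifying term, from a Hamiltonian KAM theorem with parameters. They observe that a direct proof would be much simpler. For $s=1$ there is a short proof by P\"oschel~\cite{Po}, which uses a splitting of the Fourier series, Lie series and frequency parameters. For $s>1$, Bounemoura~\cite{Bo} combined the work of R\"ussmann and P\"oschel with analytic approximation. He showed that the maximum in~\eqref{eq:brjuno} only needs to be $o(2^{j/s})$, which is optimal. We do not recover this improvement. On the other hand, the argument below covers all $s\geq1$ at once and needs no rational approximations, analytic approximations or frequency parameters, and its iteration involves no Fourier series.

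Several ingredients are borrowed. Settling for a geometric decrease of the perturbation is an idea of R\"ussmann~\cite{Ru10} and P\"oschel~\cite{Po}. Closest to our scheme is that of Bounemoura and Fischler~\cite{BFi}, also used in~\cite{BFe}, where the cohomological equation is solved by time integrals along several periodic approximations of $\omega$ in succession. We use instead one Ces\`aro integral along $\omega$ itself, a classical device in ergodic theory (cf.~\cite{Ly}). Our norm is a variant of those in~\cite{MS,BFe}, and the composition estimate with arbitrarily small loss of width is due to~\cite{BFe}. The control of the constant term by the rotation vector is in the spirit of Herman~\cite{He} and is used in~\cite{LD,LDG}. What is new, as far as we know, is to run the whole iteration on the single function $\theta$. Everything we need beyond standard analysis is proved below.

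Section~\ref{sec:prelim} fixes the notation and section~\ref{sec:averages} estimates $\theta$ for $s$-Brjuno vectors. The Gevrey norms are the subject of section~\ref{sec:spaces}. The change of coordinates is built in section~\ref{sec:coord} and iterated in section~\ref{sec:conj}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s\geq1$ and $\omega\in\Rr^d$ are fixed. We take $\Tt^d=\Rr^d/(2\pi\Zz)^d$ and regard functions on $\Tt^d$ as periodic functions on $\Rr^d$. All of them are smooth, with vector or matrix values. We write $g_k$ for the Fourier coefficients of $g$ and $\Ee g=g_0$ for its mean.

Vectors in $\Rr^d$ or $\Cc^d$ carry the $\ell_1$-norm $|\cdot|$, and matrices the induced operator norm. For $m\geq0$ let
$$
|g|_m:=\max_{|\alpha|=m}\,\sup_x|\partial^\alpha g(x)|.
$$
The unit ball of $\Rr^d$ is the convex hull of the basis vectors and their opposites, so $|g|_m$ is also the supremum of the norms of the $m$-linear maps $D^mg(x)$. In particular $|g|_1$ is a Lipschitz constant for $g$, and $|Dg|_m=|g|_{m+1}$ for vector-valued $g$.

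If $u\colon\Tt^d\to\Rr^d$ satisfies $|u|_1<1$, then $U=\id+u$ is a diffeomorphism of $\Rr^d$ and of $\Tt^d$, by the contraction principle and the inverse function theorem. It transforms a vector field $X$ into
$$
U^*X:=(DU)^{-1}X\circ U .
$$
We say that $X$ has \emph{rotation vector} $\omega$ if some solution of $\dot x=X(x)$ in $\Rr^d$ satisfies $x(t)/t\to\omega$ as $t\to+\infty$.

\begin{lemma}\label{lem:rot}
Suppose that $X=\omega+f$ has rotation vector $\omega$. Then so does $U^*X$, for any $U$ as above. Moreover, $|c|\leq|f-c|_0$ for every $c\in\Rr^d$.
\end{lemma}

\begin{proof}
Let $x(t)$ be as in the definition. The curve $U^{-1}(x(t))$ is an orbit of $U^*X$ within distance $|u|_0$ of $x(t)$, which gives the first claim. The second follows from
$$
\frac1t\int_0^t\big(f(x(\tau))-c\big)\,d\tau=\frac{x(t)-x(0)}t-\omega-c\longrightarrow-c. \qedhere
$$
\end{proof}

\section{Ergodic averages}\label{sec:averages}

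For $T\geq1$ define
$$
S_Tg(x):=\frac1T\int_0^Tg(x+t\omega)\,dt,
\qquad
\theta(T):=\sup_{|g|_1\leq1}|S_Tg-\Ee g|_0,
$$
the supremum being over $g\colon\Tt^d\to\Rr^d$. It is finite because $|g-\Ee g|_0\leq\pi d\,|g|_1$. Both $S_T$ and $\Ee$ commute with derivatives, so applying the definition to each $\partial^\alpha g$ gives
\begin{equation}\label{eq:theta}
|S_Tg-\Ee g|_m\leq\theta(T)\,|Dg|_m,\qquad m\geq0 .
\end{equation}

The next statement is all that we need to know about $\omega$.

\begin{proposition}\label{prop:arith}
If $\omega$ is $s$-Brjuno, then $\sum_{n\geq0}\theta(2^n)^{1/s}<\infty$.
\end{proposition}

\begin{proof}
For $K\geq1$ let $\Omega(K)$ be the largest of $1$ and the numbers $|k\cdot\omega|^{-1}$, $0<|k|\leq K$. We smooth as in Jackson's theorem. Fix a Schwartz function $\chi$ on $\Rr^d$ whose Fourier transform $\hat\chi(\xi)=\int\chi(y)e^{-i\xi\cdot y}dy$ equals $1$ at the origin and vanishes for $|\xi|>1$. Given $g$ with $|g|_1\leq1$ and $\Ee g=0$, set
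$$
p(x):=\int_{\Rr^d}\chi(y)\,g(x-y/K)\,dy=\sum_{0<|k|\leq K}\hat\chi(k/K)\,g_k\,e^{ik\cdot x}.
$$
The integral shows that $|g-p|_0\leq K^{-1}\int|y|\,|\chi(y)|\,dy$. The sum has at most $(3K)^d$ terms, in which $|g_k|\leq\pi d$ and $|S_Te^{ik\cdot x}|\leq2\Omega(K)/T$. Since $|S_Tg|_0\leq|g-p|_0+|S_Tp|_0$, there is a constant $C=C(d)$ such that
$$
\theta(T)\leq C\left(\frac1K+\frac{K^d\,\Omega(K)}T\right).
$$
Consider the increasing sequence $n_j:=(d+1)j+\lceil\log_2\Omega(2^j)\rceil$, $j\geq0$. Taking $K=2^j$, we find $\theta(2^n)\leq2C\,2^{-j}$ for all $n\geq n_j$. Grouping the indices $n_j\leq n<n_{j+1}$,
$$
\sum_{n\geq n_0}\theta(2^n)^{1/s}\leq(2C)^{1/s}\sum_{j\geq0}n_{j+1}\,2^{-j/s},
$$
and the last series converges by~\eqref{eq:brjuno}.
\end{proof}

\section{Functional spaces}\label{sec:spaces}

For a width $\rho>0$ let
$$
\|g\|_\rho:=\sum_{m\geq0}\left(\frac{\rho^m}{m!}\right)^s|g|_m .
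$$
Thus $g$ is $s$-Gevrey exactly when $\|g\|_\rho<\infty$ for some $\rho$. This norm is complete, translation invariant and non-decreasing in $\rho$. By the Arzel\`a--Ascoli theorem, a sequence in a closed ball of $\|\cdot\|_\rho$ has a subsequence converging in $C^\infty$, and the limit lies in the same ball.

\begin{remark}\label{rem:norms}
From $|g|_m\leq\sum_k|k|^m|g_k|$ and $\sum_ma_m^s\leq(\sum_ma_m)^s$ for $a_m\geq0$, we get
$$
\|g\|_{\rho/s}\leq\sum_{k\in\Zz^d}|g_k|\,e^{\rho|k|^{1/s}} .
$$
So smallness in the Fourier norms of~\cite{LDG} implies smallness in ours.
\end{remark}

\begin{lemma}\label{lem:norm}
Let $\rho,\delta>0$.
\begin{enumerate}
\item $\|Ag\|_\rho\leq\|A\|_\rho\|g\|_\rho$ for matrix-valued $A$.
\item $\|Dg\|_\rho\leq\delta^{-s}\|g\|_{\rho+\delta}$ for vector-valued $g$.
\item If $\|u\|_\rho\leq\delta^s$, then $\|g\circ(\id+u)\|_\rho\leq\|g\|_{\rho+\delta}$.
\end{enumerate}
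\end{lemma}

\begin{proof}
(1) Leibniz's rule gives $|Ag|_m\leq\sum_j\binom mj|A|_j|g|_{m-j}$. Replace $\binom mj$ by the larger $\binom mj^s$, multiply by $(\rho^m/m!)^s$ and sum over $m$.

(2) We have $\|Dg\|_\rho=\sum_{m\geq1}(m\rho^{m-1}/m!)^s|g|_m$ and $m\rho^{m-1}\delta\leq(\rho+\delta)^m$.

(3) Let $U=\id+u$. For $m\geq1$, Fa\`a di Bruno's formula gives
$$
|g\circ U|_m\leq\sum_{j=1}^m\ \sum_{\substack{m_1+\dots+m_j=m\\ m_i\geq1}}\frac{m!}{j!\,m_1!\cdots m_j!}\,|g|_j\,|U|_{m_1}\cdots|U|_{m_j}.
$$
Each coefficient is at least $1$. Indeed, $m!/(m_1!\cdots m_j!)$ counts the words in which the letter $i$ occurs $m_i$ times, and in $j!$ of these words equal letters are grouped together. We may therefore raise the coefficients to the power $s$. Multiplying by $(\rho^m/m!)^s$ and summing over $m$, we obtain
$$
\|g\circ U\|_\rho\leq\sum_{j\geq0}\frac{a^j}{j!^s}\,|g|_j,
\qquad\text{where}\quad
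a:=\sum_{m\geq1}\left(\frac{\rho^m}{m!}\right)^s|U|_m .
$$
Finally, $a\leq\rho^s+\|u\|_\rho\leq\rho^s+\delta^s\leq(\rho+\delta)^s$.
\end{proof}

\section{Coordinate transformations}\label{sec:coord}

If $\omega+f$ has rotation vector $\omega$, Lemma~\ref{lem:rot} implies that
\begin{equation}\label{eq:const}
\|f\|_\rho\leq\|f-c\|_\rho+|c|\leq2\|f-c\|_\rho,\qquad c\in\Rr^d .
\end{equation}
To make the perturbation small it is therefore enough to make it nearly constant, and this is what averaging does.

\begin{proposition}\label{prop:step}
Let $\rho>0$, $T\geq1$ and $\delta:=\big(16\,(\theta(T)+1/T)\big)^{1/s}$. Suppose that $X=\omega+f$ has rotation vector $\omega$ and that
$$
\|f\|_{\rho+2\delta}\leq\varepsilon\leq T^{-2}.
$$
Then there is a diffeomorphism $U=\id+u$ of $\Tt^d$ such that $U^*X$ has rotation vector $\omega$ and
$$
\|u\|_\rho\leq T\varepsilon\leq\delta^s,
\qquad
\|U^*X-\omega\|_\rho\leq\varepsilon/4 .
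$$
\end{proposition}

\begin{proof}
Define
$$
u(x):=-\int_0^T\Big(1-\frac tT\Big)f(x+t\omega)\,dt .
$$
An integration by parts gives $Du\,\omega=f-S_Tf$. By Lemma~\ref{lem:norm}(2) we have $\|Df\|_{\rho+\delta}\leq\delta^{-s}\varepsilon$, and translation invariance of the norm yields
$$
\|u\|_\rho\leq T\varepsilon\leq\frac1T\leq\delta^s,
\qquad
\|Du\|_\rho\leq T\delta^{-s}\varepsilon\leq\frac1{T\delta^s}\leq\frac1{16}.
$$
So $U=\id+u$ is a diffeomorphism, and $U^*X=:\omega+f_+$ has rotation vector $\omega$ by Lemma~\ref{lem:rot}. The identity $(I+Du)(\omega+f_+)=\omega+f\circ U$ reads
$$
(I+Du)f_+=f\circ U-f+S_Tf .
$$
By Lemma~\ref{lem:norm}, both the right-hand side and $(I+Du)^{-1}=\sum_{j\geq0}(-Du)^j$ have finite norm, so $\|f_+\|_\rho<\infty$. Now write
$$
f_+-\Ee f=\int_0^1\big(Df\circ(\id+tu)\big)\,u\,dt+(S_Tf-\Ee f)-Du\,f_+ .
$$
We bound the first term by Lemma~\ref{lem:norm}(1) and (3), the second by~\eqref{eq:theta}, and the third by Lemma~\ref{lem:norm}(1):
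$$
\|f_+-\Ee f\|_\rho\leq\Big(\frac1T+\theta(T)\Big)\|Df\|_{\rho+\delta}+\frac{\|f_+\|_\rho}{16}
\leq\frac{\varepsilon+\|f_+\|_\rho}{16}.
$$
Applying~\eqref{eq:const} to $f_+$ with $c=\Ee f$ gives $\|f_+\|_\rho\leq(\varepsilon+\|f_+\|_\rho)/8$. Hence $\|f_+\|_\rho\leq\varepsilon/7\leq\varepsilon/4$.
\end{proof}

\section{Conjugacy to the translation flow}\label{sec:conj}

Let $\omega$ be $s$-Brjuno and let $\rho>0$. By Proposition~\ref{prop:arith} the numbers
$$
\delta_n:=\big(16\,(\theta(2^n)+2^{-n})\big)^{1/s}
$$
are summable. Fix $N=N(\rho,\omega,s,d)\geq0$ such that $\sum_{n\geq N}\delta_n\leq\rho/4$.

\begin{theorem}\label{thm:main}
If $X$ has rotation vector $\omega$ and $\varepsilon:=\|X-\omega\|_\rho\leq4^{-N}$, then there is a diffeomorphism $h$ of $\Tt^d$ such that the flow $\phi^t_X$ of $X$ satisfies $\phi_X^t(h(x))=h(x+t\omega)$. Moreover,
$$
\|h-\id\|_{\rho/2}\leq2^{N+1}\varepsilon
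\quad\text{and}\quad
\|h^{-1}-\id\|_{\rho/4}\leq2^{N+1}\varepsilon .
$$
\end{theorem}

\begin{proof}
For $n\geq N$ set
$$
\rho_n:=\rho-2\sum_{N\leq j<n}\delta_j\geq\frac\rho2,
\qquad
\varepsilon_n:=4^{N-n}\varepsilon\leq4^{-n}.
$$
Starting from $X_N:=X$, apply Proposition~\ref{prop:step} repeatedly, with $T=2^n$ and width $\rho_{n+1}$ at step $n$. This produces diffeomorphisms $U_n=\id+u_n$ and vector fields $X_{n+1}=U_n^*X_n$ with rotation vector $\omega$ such that
$$
\|X_n-\omega\|_{\rho_n}\leq\varepsilon_n,
\qquad
\|u_n\|_{\rho_{n+1}}\leq2^n\varepsilon_n\leq\delta_n^s .
$$

Let $h_N:=\id$ and $h_{n+1}:=h_n\circ U_n$, so that $Dh_n\,X_n=X\circ h_n$. The functions $v_n:=h_n-\id$ satisfy $v_{n+1}=u_n+v_n\circ U_n$. By Lemma~\ref{lem:norm}(3), $\|v_{n+1}\|_{\rho_{n+1}}\leq2^n\varepsilon_n+\|v_n\|_{\rho_n}$, and therefore
$$
\|v_n\|_{\rho/2}\leq\sum_{j\geq N}2^j\varepsilon_j=2^{N+1}\varepsilon=:\eta .
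$$
A subsequence of $(v_n)$ converges in $C^\infty$ to some $v$ with $\|v\|_{\rho/2}\leq\eta$. Since $X_n\to\omega$ uniformly, $h:=\id+v$ satisfies $Dh\,\omega=X\circ h$. This says that $t\mapsto h(x+t\omega)$ is an orbit of $X$ for every $x$.

It remains to invert $h$. We have $\eta\leq2^{1-N}\leq\delta_N^s/8\leq(\rho/4)^s/8$, so Lemma~\ref{lem:norm}(2) gives $|v|_1\leq\|Dv\|_{\rho/4}\leq1/8$. Thus $h$ is a diffeomorphism, and the iterates
$$
w_0:=0,\qquad w_{j+1}:=-v\circ(\id+w_j)
$$
converge uniformly to $h^{-1}-\id$ by the contraction principle. By induction and Lemma~\ref{lem:norm}(3), $\|w_j\|_{\rho/4}\leq\eta$ for all $j$. The compactness property of section~\ref{sec:spaces} carries this bound over to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose that $X$ has rotation vector $\omega$ and that $\|X-c\|_\rho\leq4^{-N}/2$ for some constant vector $c$. By~\eqref{eq:const} with the constant $c-\omega$, we have $\|X-\omega\|_\rho\leq4^{-N}$, and Theorem~\ref{thm:main} applies. By Remark~\ref{rem:norms}, the same holds when closeness is measured as in~\cite{LDG}.
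\end{proof}

\end{document}
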